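# Self-contact of a viscoelastic shell enclosing a two-dimensional viscous fluid

Claude

*Autonomous unpublished manuscript*

**Abstract.** Breit proved that the 2D Navier–Stokes equations inside a curved viscoelastic shell have a strong solution until the shell degenerates or intersects itself. He asked for a distance estimate that excludes self-intersection. We prove that two parts of a non-degenerate shell never meet across the fluid, for any reference curve and data of any size. For convex reference domains this excludes every self-intersection. For every non-convex reference domain the shell can touch itself from the outside. Convexity is therefore necessary and sufficient for removing self-intersection from Breit's theorem.

## 1. Setting and results

### 1.1 The model

Let $\Omega\subset\mathbb R^2$ be bounded by a smooth, regular, counterclockwise simple curve $\varphi:\mathbb T=\mathbb R/\mathbb Z\to\mathbb R^2$. Let $\mathbf t$ be its unit tangent, $n=(\mathbf t_2,-\mathbf t_1)$ its outer normal and $\kappa$ its curvature, so that $n'=\kappa\varphi'$. Put
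$$N(y,r)=\varphi(y)+rn(y),\qquad j(y,r)=|\varphi'(y)|\,(1+\kappa(y)r).$$
Let $L$ be the largest number such that $N$ is a diffeomorphism on $\mathbb T\times(-L,L)$.

A displacement $\eta$ defines the curve $X(y)=N(y,\eta(y))$, with normal $n_\eta$. Writing $j=j(y,\eta(y))$, we have
$$X_y=j\,\mathbf t+\eta_y n,\qquad n\cdot n_\eta\,|X_y|=j. \tag{1.1}$$
We call $\eta$ *admissible* if $j>0$ and $X$ is injective. Then $X$ bounds a domain $\Omega_\eta$.

With $D_t=\partial_t+u\cdot\nabla$ and $\sigma=\nabla u+\nabla u^{T}-pI$, the system of [B] is
$$\begin{aligned}
&D_tu=\operatorname{div}\sigma+f,\qquad \operatorname{div}u=0&&\text{in }\Omega_{\eta(t)},\\
&\eta_{tt}-\gamma\eta_{tyy}+\eta_{yyyy}=g-n\cdot(\sigma\circ X)n_\eta|X_y|,\qquad u\circ X=\eta_tn&&\text{on }\mathbb T.
\end{aligned}\tag{1.2}$$
The other physical constants are set to 1; their positive values play no role. The forces $f$ and $g$ are square integrable in space-time on bounded time intervals. The mean of $\eta$ is not prescribed, since the conserved quantity is the enclosed area.

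A *strong solution on $[0,T)$* solves (1.2) almost everywhere, has $\eta(t)$ admissible for all $t<T$, and satisfies, on compact subintervals of $[0,T)$,
$$\eta\in H^2_tL^2\cap H^1_tH^2\cap L^2_tH^4,\qquad u,\ u_t,\ \nabla u,\ \nabla^2u,\ p,\ \nabla p\in L^2.$$
Its energy is $E=\frac12(\|u\|_2^2+\|\eta_t\|_2^2+\|\eta_{yy}\|_2^2)$.

If $T<\infty$, then $\eta(t)$ converges in $C^1$ to some $\eta^*$ as $t\uparrow T$ (Section 2). Stars denote these limits. The solution *degenerates* at $T$ if $\min j^*=0$. By (1.1), this is the notion of degeneracy used in [B].

If the solution does not degenerate, a multiple point of $X^*$ is a tangential contact. We call the contact *wet* if a layer of fluid collapses there, and *dry* otherwise. The precise definition is in Section 2.2.

### 1.2 Known results

For a beam moving vertically above a flat rigid bottom, Grandmont and Hillairet [GH] proved global existence without contact when $\gamma>0$. For $\gamma=0$ in that geometry, Schwarzacher and Su [SS] proved existence up to contact, and Liu [L] recently excluded contact. Breit and Roy [BR] gave a conditional no-contact theorem for compressible fluids. With Navier slip, contact can occur [TW].

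For curved shells with $\gamma>0$, the best result I know is the main theorem of [B].

**Theorem A (Breit).** *Let $\gamma>0$, $T_0<\infty$, $f\in L^2((0,T_0)\times\mathbb R^2)$ and $g\in L^2(0,T_0;H^1)$. Let $\eta_0\in H^3$ with $\|\eta_0\|_\infty<L$, let $\eta_1\in H^1$, and let $u_0\in H^1(\Omega_{\eta_0})$ be solenoidal with trace $\eta_1n$. There is a unique strong solution with $(\eta,\eta_t,u)(0)=(\eta_0,\eta_1,u_0)$ on an interval $[0,T)$. Moreover, $T<T_0$ only if the shell degenerates or approaches a self-intersection as $t\uparrow T$.*

In [B] the function spaces are introduced for $\|\eta\|_\infty<L$. The stopping criterion stated there is the geometric one above, and I quote it in that form.

Breit, Mensah, Schwarzacher and Su [BMSS] proved an analogue for $\gamma=0$, again up to self-intersection. The remark following the main theorem of [B] asks for a distance estimate in the curved setting. To my knowledge none has been proved.

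### 1.3 New results

**Theorem 1 (no wet contact).** *Let $\gamma>0$ and $T<\infty$. A strong solution on $[0,T)$ that does not degenerate at $T$ has no wet contact at $T$. Every multiple point of $X^*$ is a dry double point.*

Define
$$\Theta=\sup_{\text{arcs }J\subset\mathbb T}\Big(-\int_J\kappa|\varphi'|\,dy\Big),\qquad \beta=\arctan\frac{\eta_y}{j}.$$
Thus $\Theta\ge0$, with equality exactly when $\Omega$ is convex.

**Theorem 2.** *Under the hypotheses of Theorem 1, $\eta^*$ is admissible whenever $\Theta+\max\beta^*-\min\beta^*<\pi$. This always holds if $\Omega$ is convex.*

**Corollary 3 (improvement of Theorem A).** *Assume the hypotheses of Theorem A.*

*(a) $T<T_0$ only if the shell degenerates or has a dry contact.*

*(b) If $\Omega$ is convex, then $T<T_0$ only if $\min_y(1+\kappa\eta(t))\to0$ as $t\uparrow T$.*

*(c) Suppose $f=g=0$ and*
$$\|\kappa\|_\infty\big(\|\eta_0\|_\infty+\sqrt{E(0)}\big)\le\tfrac12,\qquad 4\sqrt{E(0)}<(\pi-\Theta)\min|\varphi'|.$$
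*Then the solution exists for all time.*

The threshold in (c) does not involve $L$. For dumbbells with bounded curvature and $\Theta$ bounded away from $\pi$, it stays fixed as the neck width tends to zero.

**Theorem 4 (sharpness).** *Let $\gamma\ge0$.*

*(a) For every non-convex $\Omega$ there is a smooth solution, with $\|\eta_0\|_\infty<L$, bounded $f$ and smooth $g$, that self-intersects in finite time without degenerating.*

*(b) Let $f=g=0$. For every non-convex $\Omega$ there are smooth compatible data with $\eta_0$ admissible, and $t_*,c>0$, such that every strong solution on $[0,T)$ with these data has $T\le t_*$ and $j\ge c$.*

*(c) For a nearly circular ellipse and suitable smooth forces, a solution with $\eta_0=0$ degenerates in finite time.*

A rigid core can remove degeneracy as well. Let $\mathcal C\subset\Omega_{\eta_0}$ be the closure of a smooth Jordan domain. Pose (1.2) in $\Omega_\eta\setminus\mathcal C$ with $u=0$ on $\partial\mathcal C$, and include $\mathcal C\subset\Omega_\eta$ in the definition of admissibility.

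**Theorem 5 (rigid core).** *Let $\gamma>0$ and let $\Omega$ be convex. Suppose that, whenever $\kappa(y)>0$, the segment $\{N(y,r):-1/\kappa(y)\le r\le\eta_0(y)\}$ meets the interior of $\mathcal C$. Then $\eta^*$ is admissible for every strong solution on every finite interval $[0,T)$.*

An example is an annulus with an elastic outer wall. There no geometric breakdown occurs, whatever the size of the data.

Theorem A is used only to deduce Corollary 3. The proofs of Theorems 1, 2, 4 and 5 need no existence theory for (1.2). I do not prove Theorem 1 for $\gamma=0$.

**Method.** From [GH] I take the cubic stream function across a gap of width $h$ and the functional $\int1/h$, which is the thin-film entropy of [BF]. Solenoidal extension along normal lines comes from [LR].

Here both walls deform, stretch and slide past each other, which produces terms absent from the flat problem. Three new ingredients handle them.

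1. We weight $1/h$ by the product of the two wall densities. This cancels the stretching terms exactly.
2. We interpolate between the normal extensions from the two walls. This meets both kinematic constraints without losing a derivative.
3. We localise with a cutoff that shrinks faster than the walls move.

Starting close to a contact, as in Theorem 4(b), is the strategy of the free-surface splash theorems [CCFGG, CS].

## 2. Preliminaries

### 2.1 Weak form and energy

Write $(\nabla u)_{ik}=\partial_ku_i$. Let $w\in H^1(\Omega_\eta)$ be solenoidal with $w\circ X=\phi n$, where $\phi\in H^1(\mathbb T)$. Using $\operatorname{div}u=0$ in each of the first two equalities,
$$\int\nabla u^T:\nabla w=\oint(w\cdot\nabla)u\cdot n_\eta=\int_{\mathbb T}\big[w_2\,\partial_y(u_1\circ X)-w_1\,\partial_y(u_2\circ X)\big]=-\int_{\mathbb T}\kappa|\varphi'|\eta_t\phi .$$
Testing (1.2) with $(w,\phi)$ therefore gives, for almost every $t$,
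$$\int D_tu\cdot w+\int\eta_{tt}\phi+\int\nabla u:\nabla w-\int\eta_{yyy}\phi_y=\int f\cdot w+\int(g+\kappa|\varphi'|\eta_t)\phi-\gamma\int\eta_{ty}\phi_y. \tag{2.1}$$
For time-dependent test functions put $\mathcal I=\int u\cdot w+\int\eta_t\phi$. By the transport theorem, the first two terms of (2.1) equal
$$\mathcal I'-\int u\cdot D_tw-\int\eta_t\phi_t. \tag{2.2}$$

The choice $(w,\phi)=(u,\eta_t)$ gives
$$E'+\|\nabla u\|_2^2+\gamma\|\eta_{ty}\|_2^2=\int f\cdot u+\int g\eta_t+\int\kappa|\varphi'|\eta_t^2. \tag{2.3}$$
Since $\|\nabla u\|_2^2-\int\kappa|\varphi'|\eta_t^2=\frac12\|\nabla u+\nabla u^T\|_2^2$, the energy is nonincreasing when $f=g=0$.

In general, Gronwall's lemma bounds $E$ on $[0,T)$ for finite $T$. Thus $\eta$ is Lipschitz in time with values in $L^2$, and bounded in $H^2$. By interpolation it converges in $C^1$ as $t\uparrow T$. If $\gamma>0$, then also
$$\mathcal D:=1+\|\nabla u\|_2^2+\|\eta_{ty}\|_2^2+\|f\|_2^2+\|g\|_2^2\in L^1(0,T),\qquad V:=\|\eta_t\|_\infty\le C\mathcal D^{1/2}.$$

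### 2.2 Contact points

Assume $j^*>0$, so that $X^*$ is a $C^1$ immersion. A multiple point then has finitely many preimages, say $k\ge2$. All branches through it have the same tangent line, because a transversal crossing would persist for $X(t)$ with $t$ near $T$.

Take positively oriented Cartesian coordinates $(x,z)$ centred at this point, with the common tangent as $x$-axis. Let $\varepsilon>0$ be small. For all small $\ell$, and then all $t$ close to $T$, the part of $X(t,\mathbb T)$ in $Q=[-\ell,\ell]^2$ consists of $k$ disjoint graphs over $[-\ell,\ell]$ with slopes at most $\varepsilon$. They converge in $C^1$ as $t\uparrow T$, and their order does not depend on $t$.

The fluid lies on exactly one side of each graph, so fluid and exterior alternate. The contact is **wet** if some strip between consecutive graphs is fluid. Otherwise it is **dry**, and then $k=2$.

## 3. The distance estimate: proof of Theorem 1

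Suppose there is a wet contact. Let $b^-<b^+$ be consecutive graphs enclosing fluid, and put
$$h=b^+-b^-,\qquad S=S(t)=\{|x|<\ell,\ b^-<z<b^+\}.$$
Then $h(t,0)\to0$ as $t\uparrow T$. We derive a contradiction.

### Step 1. Coordinates and basic bounds

Since $j^*>0$, the two walls determine two smooth local inverses $(Y^\pm,R^\pm)$ of $N$ near the origin. They are independent of time and satisfy
$$\nabla Y^\pm=\mathbf t/j,\qquad \nabla R^\pm=n,\qquad Y^\pm_xR^\pm_z-Y^\pm_zR^\pm_x=-1/j. \tag{3.1}$$
At the origin, $\nabla Y^\pm\cdot X^*_y=1$ and $X_y^*$ is horizontal. Hence there are a closed square $Q_0$ and constants $\varepsilon_0,c_0,C_0>0$ with
$$|\nabla Y^\pm|\le C_0,\qquad |Y_x^\pm+sY_z^\pm|\ge c_0\quad\text{on }Q_0,\text{ for }|s|\le\varepsilon_0. \tag{3.2}$$

Fix $\varepsilon\le\min\{\varepsilon_0,c_0/(12C_0)\}$. Step 6 imposes one more smallness condition on $\varepsilon$, depending only on the maps $(Y^\pm,R^\pm)$ on $Q_0$ and the constants in (3.2). Then choose $\ell$ and $t_0<T$ so that $Q\subset Q_0$ and, on $[t_0,T)$,
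$$|b_x^\pm|\le\varepsilon,\qquad 0<h\le3\varepsilon\ell\le1,\qquad \int_{t_0}^TV\,dt\le\ell/8. \tag{3.3}$$

Constants in $\lesssim$ and $O(\cdot)$ may depend on these choices and on the energy bound. They do not depend on $t$ or on a lower bound for $h$. In upper bounds, a sum over $\pm$ is understood.

The material label of the wall point above $x$ is $y^\pm(t,x)=Y^\pm(x,b^\pm)$. Define the wall densities and velocities
$$\rho^\pm=|y_x^\pm|=|Y^\pm_x+b^\pm_xY^\pm_z|,\qquad u^\pm=u(t,x,b^\pm)=(\eta_tn)(t,y^\pm).$$
The labels are transported by $u_1^\pm$, so
$$b_t^\pm=u_2^\pm-b_x^\pm u_1^\pm,\qquad \rho_t^\pm+(\rho^\pm u_1^\pm)_x=0. \tag{3.4}$$
Put $m=1+|b_{xx}^+|+|b^-_{xx}|$. The chain rule gives
$$\|m\|_2+\|u^\pm\|_2\lesssim1,\qquad |\rho_x^\pm|\lesssim m,\qquad\|u^\pm\|_{H^1}+\|b_t^\pm\|_{H^1}\lesssim\mathcal D^{1/2}. \tag{3.5}$$

Let $e(x)=(\int_{b^-}^{b^+}|u_z|^2dz)^{1/2}$. Then $\|e\|_2\le\mathcal D^{1/2}$, and
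$$|u(x,z)-u^\pm(x)|\le h^{1/2}e\quad\text{in }S. \tag{3.6}$$
We also have
$$\int_S\frac{|u|^2}{h}\lesssim\mathcal D^{1/2},\qquad \|u\|_{L^4(S)}^2\lesssim\mathcal D^{1/2}. \tag{3.7}$$
The first bound follows from $\sup_z|u|^2\le|u^-|^2+2\int|u||u_z|\,dz$. For the second, extend $u$ from $S$ to $Q$ by $u^+(x)$ above and $u^-(x)$ below. By (3.5), the extension has $L^2$ norm $\lesssim1$ and $H^1$ norm $\lesssim\mathcal D^{1/2}$. Now apply Ladyzhenskaya's inequality on the fixed square $Q$.

### Step 2. The cutoff and the functionals

Let $\zeta_0$ be smooth and nonincreasing, equal to $1$ on $(-\infty,\ell/4]$ and to $0$ on $[\ell/2,\infty)$. Set
$$\zeta(t,x)=\zeta_0\Big(|x|+\int_{t_0}^tV\Big).$$
Then $\zeta=1$ for $|x|\le\ell/8$, all $x$-derivatives of $\zeta$ are bounded, and $\zeta_t=-V|\zeta_x|$. Since $\zeta\ge0$ and $\zeta_{xx}$ is bounded, $\zeta_x^2\lesssim\zeta$.

Define $W=\rho^+\rho^-$, $Z=\zeta+h$ and
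$$F=\int\frac{\zeta^2W}{h}\,dx,\qquad G=\sum_\pm\int\zeta^2|b^\pm_{xxx}|^2dx,\qquad M=1+\sum_\pm\|\zeta b^\pm_{xx}\|_\infty .$$
Then
$$\zeta m\le M,\qquad M^4\lesssim1+G,\qquad\int\frac{Z^2}{h}\,dx\lesssim1+F. \tag{3.8}$$
The middle bound follows from $\|v\|_\infty^2\le2\|v\|_2\|v_x\|_2$ with $v=\zeta b^\pm_{xx}$.

We need a localised form of Glaeser's inequality:
$$\zeta^2h_x^2\lesssim MZh. \tag{3.9}$$
To prove it, let $\zeta(x)>0$, $c=1/(2\|\zeta_0'\|_\infty)$ and $0<\delta\le c\zeta(x)$. On $[x-\delta,x+\delta]$ we have $\zeta\ge\zeta(x)/2$, hence $|h_{xx}|\le2M/\zeta(x)$. Taylor's formula and $h(x\pm\delta)>0$ give $|h_x|\le h/\delta+\delta M/\zeta$ at $x$. The choice $\delta=c\zeta\,(h/(MZ))^{1/2}$ proves (3.9).

### Step 3. Evolution of $F$

Put
$$U=\tfrac12(u_1^++u_1^-),\qquad P=\int_{b^-}^{b^+}u_1\,dz-hU.$$
Incompressibility and (3.4) give $h_t+(hU+P)_x=0$. By (3.6),
$$|P|\le h^{3/2}e,\qquad |u_1^+-u_1^-|\le h^{1/2}e.$$

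The two continuity equations in (3.4) give
$$W_t+UW_x+2U_xW=\omega,\qquad \omega:=\tfrac12(u_1^+-u_1^-)(\rho^+\rho_x^--\rho^-\rho_x^+).$$
Consequently
$$\Big(\frac Wh\Big)_t+\Big(\frac{UW}h\Big)_x=\frac{WP_x}{h^2}+\frac\omega h .$$
No term $U_x/h$ remains on the right. This is the purpose of the weight $W$.

Multiply by $\zeta^2$ and integrate. Since $|U|\le V$, we have $\zeta_t+U\zeta_x\le0$, so
$$F'\le2\int\frac{\zeta^2Wh_xP}{h^3}-\int\frac{(\zeta^2W)_xP}{h^2}+\int\frac{\zeta^2\omega}{h}.$$
The last two integrands are $O(M\zeta h^{-1/2}e)$. With the abbreviation $\mathcal E=M\mathcal D^{1/2}(1+F)^{1/2}$, we obtain
$$F'\le2\int\frac{\zeta^2Wh_xP}{h^3}\,dx+C\mathcal E. \tag{3.10}$$

### Step 4. The test function

Put $s=b_x^-$ and
$$K=\frac{W}{(1+s^2)^2},\qquad A^\pm=\zeta^2Kb_x^\pm,\qquad a=A^+-A^-=\zeta^2Kh_x.$$
Here $K$ is a fixed smooth positive function of $(x,b^+,b^-,b_x^+,b_x^-)$. Let $K_\pm$ be its partial derivatives with respect to $b_x^\pm$. Using $\zeta_x^2\lesssim\zeta$ and $\zeta m\le M$, we find
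$$\begin{aligned}&|A_x^\pm|\lesssim\zeta+\zeta^2m\lesssim\zeta M,\\
&A_{xx}^\pm=\zeta^2\big[Kb^\pm_{xxx}+b_x^\pm(K_+b^+_{xxx}+K_-b^-_{xxx})\big]+O(\zeta Mm).\end{aligned} \tag{3.11}$$

Define $\Psi^\pm$ on $\mathbb T$ by $\Psi^\pm(t,y^\pm(t,x))=A^\pm(t,x)$, extended by zero. The two supports are disjoint. At corresponding points $\Psi_t^\pm=A_t^\pm+u_1^\pm A_x^\pm$. Hence (3.5) and (3.11) give
$$\|\Psi^\pm\|_{H^1}\lesssim1,\quad\|\Psi_y^\pm\|_\infty\lesssim M,\quad\|\Psi^\pm_{yy}\|_2\lesssim G^{1/2}+M,\quad\|\Psi_t^\pm\|_2\lesssim\mathcal D^{1/2}. \tag{3.12}$$

In $S$ set $\xi=(z-b^-)/h$, $\chi=\chi(\xi)=3\xi^2-2\xi^3$ and $\psi^\pm=\Psi^\pm(t,Y^\pm(x,z))$. With $\nabla^\perp=(\partial_z,-\partial_x)$, define
$$w=\nabla^\perp\big[(1-\chi)\psi^-+\chi\psi^+\big],\qquad\phi=\frac{\Psi_y^++\Psi_y^-}{j}.$$

*Support.* Suppose $(x,z)\in S$ and $Y^\pm(x,z)\in\operatorname{supp}\Psi^\pm(t)$. Then $Y^\pm(x,z)=y^\pm(t,x')$ for some $|x'|\le\ell/2$. By (3.2) and (3.3),
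$$|x-x'|\le C_0h(x)/c_0\le\ell/4.$$
Thus $\psi^\pm$ and $w$ vanish for $|x|>3\ell/4$, and we extend $w$ by zero to $\Omega_\eta$. Also $\zeta(x')\lesssim Z(x)$, so (3.11) gives
$$|\nabla\psi^\pm|\lesssim MZ. \tag{3.13}$$

*Admissibility.* Since $\chi'(0)=\chi'(1)=0$ and $\nabla^\perp Y^\pm=n/j$, we have $w\circ X=\phi n$. On compact subintervals of $[t_0,T)$, the gap $h$ is bounded below and $b^\pm\in L^\infty_tH^3\cap H^1_tH^2$. There $\Psi^\pm\in L^\infty_tH^2\cap H^1_tH^1$, and $w,\phi$ are $H^1$ in space-time. So (2.1) and (2.2) apply.

*Pointwise bounds.* Let $s_\xi=s+\xi h_x$, $\tau_\xi=(1,s_\xi)$, $\nu_\xi=(-s_\xi,1)$ and $d=\psi^+-\psi^-$. Then $|s_\xi|\le\varepsilon$, $\nabla\xi=\nu_\xi/h$, and
$$w=(1-\chi)\nabla^\perp\psi^-+\chi\nabla^\perp\psi^++\frac dh\,\chi'\,\tau_\xi. \tag{3.14}$$

For fixed $\xi$, the map $x\mapsto Y^\pm(x,b^-+\xi h)$ has derivative at least $c_0$ in modulus, by (3.2). Since $dz=h\,d\xi$, it follows that
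$$\int_S\frac{|H(Y^\pm)|^2}{h}\lesssim\|H\|_{L^2(\mathbb T)}^2\quad\text{for all }H\in L^2(\mathbb T). \tag{3.15}$$
In particular, $\Lambda:=|\nabla^2\psi^+|+|\nabla^2\psi^-|+Mm$ satisfies $\|\Lambda\|_{L^2(S)}\lesssim G^{1/2}+M$.

On its own wall, $\psi^\pm=A^\pm$. Hence (3.13) and the embedding $H^1(\mathbb T)\subset C^{1/2}$ give the first bound below. The others follow from it, from $|a|\lesssim\zeta^2|h_x|$, and from (3.8) and (3.9):
$$\begin{aligned}
&|d-a|\lesssim\min\{MZh,\ h^{1/2}\},&&(|a|+|d|)\,|h_x|\lesssim MZh,\\
&|d|\lesssim\min\{\zeta+h^{1/2},\ Mh^{1/2}\},&&|d|\,m\lesssim MZ+h\Lambda.
\end{aligned}\tag{3.16}$$
From (3.12) and (3.14)–(3.16),
$$\|w\|_2+|\mathcal I|\lesssim(1+F)^{1/2},\qquad\|\phi\|_2\lesssim1,\qquad\|\phi_y\|_2\lesssim G^{1/2}+M. \tag{3.17}$$

### Step 5. The viscous term

Differentiate (3.14). The derivative falling on $\chi'$ gives $d\,h^{-2}\chi''\,\tau_\xi\otimes\nu_\xi$. Since $|\nabla s_\xi|\lesssim m+|h_x|/h$, all other terms are bounded by a constant times
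$$|\nabla^2\psi^\pm|+\frac{|\nabla\psi^\pm|}h+\frac{|d||h_x|}{h^2}+\frac{|d|m}h.$$
Put $\tau=(1,s)$ and $\nu=(-s,1)$. By (3.13) and (3.16),
$$\nabla w=\frac{a\chi''}{h^2}\,\tau\otimes\nu+O\Big(\frac{MZ}h+\Lambda\Big).$$
By (3.8), the error contributes $O(\mathcal E+\mathcal D^{1/2}G^{1/2})$ to $\int\nabla u:\nabla w$.

Let $\partial_\tau=\partial_x+s\partial_z$ and $\mathbf c=(2s+s^3,\ s^2)$. The condition $\operatorname{div}u=0$ gives the identity
$$\nabla u:(\tau\otimes\nu)=(1+s^2)^2\,\partial_zu_1-\mathbf c\cdot\partial_\tau u. \tag{3.18}$$
Since $\chi''=6-12\xi$, integration by parts in $z$ gives $\int_{b^-}^{b^+}\chi''\partial_zu_1\,dz=12P/h$. The first term of (3.18) therefore contributes exactly
$$12\int\frac{(1+s^2)^2aP}{h^3}\,dx=12\int\frac{\zeta^2Wh_xP}{h^3}\,dx.$$

For the second term put $\hat u(x,\xi)=u(x,b^-+\xi h)$, so that $\partial_\tau u=\hat u_x-\xi h_xu_z$. The part containing $h_xu_z$ contributes $O(\mathcal E)$, because $|ah_x|\lesssim MZh$. Integration by parts in $x$ turns the remaining part into
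$$\int\Big(\frac{a\mathbf c}h\Big)_x\cdot\Big(\int_0^1\hat u\,\chi''\,d\xi\Big)dx.$$
The first factor is $O(MZ/h)$, by (3.8), (3.11) and (3.16). The second is $O(h^{1/2}e)$, by (3.6) and $\int_0^1\chi''=0$. So this part is also $O(\mathcal E)$.

Together with (3.10), we have shown
$$\int\nabla u:\nabla w\ \ge\ 6F'-C\big(\mathcal E+\mathcal D^{1/2}G^{1/2}\big). \tag{3.19}$$

### Step 6. The bending term

Work on one wall and omit the sign $\pm$. Differentiating $\eta(t,Y(x,b))=R(x,b)$ gives
$$\eta_y=\frac{R_x+b_xR_z}{Y_x+b_xY_z}.$$
By (3.1), the derivative of the right side with respect to $b_x$ is $-1/(j\rho^2)$. Since $\partial_y^2=\rho^{-2}\partial_x^2+O(m)\partial_x$, we obtain
$$\eta_{yyy}=-\frac{b_{xxx}}{j\rho^4}+O(m^2),\qquad\phi_y=\frac{A_{xx}}{j\rho^2}+O(\zeta Mm).$$
Insert (3.11), and use $|dy|=\rho\,dx$, $\zeta m\le M$ and $\|m\|_2\lesssim1$. This gives
$$-\int\eta_{yyy}\phi_y=\sum_\pm\int\frac{\zeta^2\,b^\pm_{xxx}\big[Kb^\pm_{xxx}+b_x^\pm(K_+b^+_{xxx}+K_-b^-_{xxx})\big]}{(j^\pm)^2(\rho^\pm)^5}\,dx+O(MG^{1/2}+M^2).$$

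The sum is at least $(c_1-C_1\varepsilon)G$. The constants $c_1,C_1>0$ involve only the bounds for $j^\pm,\rho^\pm,K,K_\pm$ on $Q_0$ for slopes at most $\varepsilon_0$. They are independent of $\varepsilon$, $\ell$ and $t_0$. We require $\varepsilon\le c_1/(2C_1)$, and obtain
$$-\int\eta_{yyy}\phi_y\ \ge\ \frac{c_1}4G-CM^2. \tag{3.20}$$

### Step 7. The inertial terms

By (3.4) and (3.6), $D_tb^\pm=u_2+O(h^{1/2}e)$ in $S$. Apply $D_t$ to $h=b^+-b^-$ and to $z=(1-\xi)b^-+\xi b^+$. This gives
$$\frac{|D_th|}h+|D_t\xi|\lesssim h^{-1/2}e.$$
Moreover,
$$|D_td|\lesssim|\psi_t^\pm|+M|u|,\qquad |D_ts_\xi|\lesssim|b^\pm_{tx}|+m|u|+|D_t\xi|.$$

Let $w^\flat=(1-\chi)\nabla^\perp\psi_t^-+\chi\nabla^\perp\psi_t^+$. Applying $D_t$ to (3.14) and using (3.13) and (3.16), we get
$$|D_tw-w^\flat|\lesssim|u|\Lambda+\frac Bh,\qquad B:=Me+M|u|+|\psi_t^\pm|+|b^\pm_{tx}|.$$
By (3.5), (3.7), (3.12) and (3.15), $\int_SB^2/h\lesssim M^2\mathcal D$. Cauchy–Schwarz and (3.7) now give
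$$\int_S|u||D_tw-w^\flat|\lesssim\mathcal D^{1/2}(G^{1/2}+M)+M\mathcal D^{3/4}.$$

In $\int_Su\cdot w^\flat$, move $\nabla^\perp$ onto $\chi u$ and $(1-\chi)u$. The field $\chi u$ vanishes on the lower wall, and $\psi_t^+=\Psi_t^+$ on the upper wall. The other term is symmetric. Therefore
$$\Big|\int_Su\cdot w^\flat\Big|\lesssim\int_S\Big(|\nabla u|+\frac{|u|}h\Big)|\psi_t^\pm|+\int_{\mathbb T}|\eta_t||\Psi_t^\pm|\lesssim\mathcal D.$$

For the shell, write $\Psi=\Psi^++\Psi^-$ and integrate by parts once:
$$\int\eta_t\phi_t=-\int\Big(\frac{\eta_t}j\Big)_y\Psi_t-\int\frac{\kappa|\varphi'|\,\eta_t^2\,\Psi_y}{j^2}=O(\mathcal D+M).$$
Since $\mathcal D\ge1$, these bounds combine to
$$\Big|\int u\cdot D_tw\Big|+\Big|\int\eta_t\phi_t\Big|\lesssim\mathcal D^{1/2}G^{1/2}+M\mathcal D^{3/4}+\mathcal D. \tag{3.21}$$

### Step 8. Conclusion

By (3.17), the right side of (2.1) is $O(\mathcal E+\mathcal D^{1/2}G^{1/2})$. Inserting (2.2) and (3.19)–(3.21) into (2.1) gives
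$$(6F+\mathcal I)'+\frac{c_1}4G\lesssim M^2+M\mathcal D^{1/2}(1+F)^{1/2}+\mathcal D^{1/2}G^{1/2}+M\mathcal D^{3/4}+\mathcal D.$$
Because $M^4\lesssim1+G$, Young's inequality yields
$$(6F+\mathcal I)'+\frac{c_1}8G\le C\mathcal D\,(1+F).$$

By (3.17), $|\mathcal I|\le F+C_2$ for some constant $C_2$. Hence $6F+\mathcal I+C_2+1$ is comparable to $1+F$. Gronwall's lemma gives the **distance estimate**
$$F(t)\le C\,(1+F(t_0))\exp\Big(C\int_{t_0}^T\mathcal D\Big)<\infty,\qquad t_0\le t<T. \tag{3.22}$$

On the other hand, $h(t,x)\le h(t,0)+|x|$ and $W\ge c_0^2$, so
$$F(t)\ge2c_0^2\log\Big(1+\frac{\ell}{8h(t,0)}\Big).$$
Thus $h(t,0)$ is bounded below. This contradiction proves Theorem 1. ∎

## 4. Proofs of Theorem 2, Corollary 3 and Theorem 5

By (1.1), the tangent angle of $X$ is that of $\varphi$ minus $\beta$. Along a positively oriented arc $J=[y_1,y_2]$, the tangent of $X$ therefore turns by
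$$\int_J\kappa|\varphi'|\,dy-\beta(y_2)+\beta(y_1). \tag{4.1}$$
In particular, an admissible curve has rotation index 1, and the fluid lies on its left.

**Proof of Theorem 2.** Suppose $X^*$ has a multiple point. By Theorem 1 it is dry.

For $t$ near $T$, let $\Sigma$ be the vertical segment at $x=0$ between the two graphs. It is a crosscut of the exterior of $\Omega_{\eta(t)}$. It cuts off a bounded component, whose boundary consists of $\Sigma$ and one arc $X(t,J_t)$.

This component lies to the right of the arc. Near $\Sigma$ it is one half of the exterior strip, so its two interior angles tend to $\pi/2$. By Hopf's theorem of turning tangents, the tangent turns along $X(t,J_t)$ by $-\pi+o(1)$.

Letting $t\uparrow T$ in (4.1) gives $\pi\le\Theta+\max\beta^*-\min\beta^*$. If $\Omega$ is convex this is impossible, since $\Theta=0$ and $\max|\beta^*|<\pi/2$. ∎

**Proof of Corollary 3.** Parts (a) and (b) follow from Theorems A, 1 and 2.

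For (c), put $\mathcal V(\eta)=\int|\varphi'|(\eta+\kappa\eta^2/2)\,dy$. Then $\frac d{dt}\mathcal V(\eta)=\int j\eta_t=\oint u\cdot n_\eta=0$. Hence
$$\int(\eta-\eta_0)\big(j(y,\eta)+j(y,\eta_0)\big)\,dy=0,$$
so $\eta(t)-\eta_0$ has a zero.

A periodic function $v$ with a zero satisfies $\|v\|_\infty\le\frac12\|v_y\|_1$. Since $E(t)\le E(0)$, both $\|\eta_y\|_\infty$ and $\|\eta-\eta_0\|_\infty$ are at most $\sqrt{E(0)}$. It follows that $j\ge\frac12\min|\varphi'|$ and $|\beta|\le2\sqrt{E(0)}/\min|\varphi'|$.

Thus the solution does not degenerate, and Theorem 2 excludes self-intersection. So $T=T_0$ for every $T_0$. ∎

**Proof of Theorem 5.** The point $X(t,y)$ moves continuously on its normal line and cannot enter $\mathcal C$. By hypothesis, $\eta^*(y)>-1/\kappa(y)$ whenever $\kappa(y)>0$. Hence $j^*>0$. Section 2.1 is unchanged for test fields vanishing on $\partial\mathcal C$.

Suppose $X^*$ touches $\partial\mathcal C$. As in Section 2.2, the contact is tangential. Choose coordinates with $\mathcal C$ below. Let $b^-$ be the fixed smooth graph of $\partial\mathcal C$, and let $b^+$ be the lowest graph of the shell. The strip between them is fluid.

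Repeat Section 3 with
$$\rho^-=1,\qquad u^-=0,\qquad A^-=\Psi^-=\psi^-=0,\qquad A^+=a=\zeta^2Kh_x.$$
Then (3.4) still holds, and $w=0$ on $\partial\mathcal C$. The only formula that changes is the second line of (3.11). Since $b^-$ is smooth, it becomes
$$A^+_{xx}=\zeta^2(K+h_xK_+)\,b^+_{xxx}+O(\zeta Mm).$$
This again gives (3.20), because $|h_x|\le2\varepsilon$ and the contribution of $b^-$ to $G$ is bounded. So (3.22) holds, a contradiction.

Self-contact away from $\mathcal C$ is excluded by the proofs of Theorems 1 and 2. ∎

## 5. Sharpness: proof of Theorem 4

**Lemma 6.** *Let $\eta>0$ be admissible. Then $\overline\Omega\subset\Omega_\eta$, and $N$ is a diffeomorphism from $\mathcal A=\{(y,r):0<r<\eta(y)\}$ onto $\Omega_\eta\setminus\overline\Omega$.*

*Proof.* Since $j$ is affine in $r$, it is positive on $\overline{\mathcal A}$. So $N$ is a local diffeomorphism there, with Jacobian of constant sign. By degree theory, a point off the two boundary curves has exactly $1_{\Omega_\eta}-1_\Omega$ preimages in $\mathcal A$.

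The map $N$ is open and the curves are nowhere dense. Hence $N$ is injective on $\mathcal A$, and its image lies in the interior of $\overline{\Omega_\eta}\setminus\Omega$. This interior is $\Omega_\eta\setminus\overline\Omega$, and the count shows that all of it is attained.

The count is nonnegative, so $\Omega\subset\overline{\Omega_\eta}$. The open set $\overline\Omega\cup N(\mathcal A)$ therefore lies in $\Omega_\eta$. ∎

### A path to self-intersection

Let $\Omega$ be non-convex, so that $\kappa<0$ somewhere. By Sard's theorem, the Gauss map $n$ has a regular value $\mathbf e$ attained at a point where $\kappa<0$. Its degree is 1, so $\mathbf e$ is also attained at two points where $\kappa>0$.

These two points are simple zeros of $\mathbf e\cdot\mathbf t$. For large $\lambda$, the function $(\mathbf e-\varphi/\lambda)\cdot\mathbf t$ has nearby zeros $\bar y_1\ne\bar y_2$. Thus
$$\lambda\mathbf e=N(\bar y_1,r_1)=N(\bar y_2,r_2),\qquad r_i>0,\quad\kappa(\bar y_i)>0.$$

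Fix $r_0\in(0,L)$. Take a smooth function $\mu$ supported in $\{\kappa>0\}$, with $0\le\mu\le\max\{r_1,r_2\}$ and $\mu(\bar y_i)=r_i$. If its support is short enough, then for $0\le s\le1$,
$$\mathcal V(s\mu+r_0/2)<\mathcal V(r_0)\le\mathcal V(s\mu+r_0).$$
Also $\partial_c\mathcal V(s\mu+c)=\int j>0$ for $0\le c<L$. So there is a smooth $c(s)\in(r_0/2,r_0]$ such that $\eta^s=s\mu+c(s)$ satisfies $\mathcal V(\eta^s)=\mathcal V(r_0)$.

Every $\eta^s$ has $j>0$, and $\eta^0=r_0$ is admissible. By Lemma 6, $\eta^1$ is not admissible, because $\eta^1(\bar y_i)>r_i$. Admissibility is an open condition in $C^1$. Hence there is a least $s_*\in(0,1]$ for which the curve of $\eta^{s_*}$ is not injective.

Fix a smooth function $\theta(r)$ equal to $0$ for $r\le r_0/8$ and to $1$ for $r\ge r_0/4$. For admissible $\eta>r_0/4$ and smooth periodic $\Psi$, Lemma 6 lets us define
$$w[\Psi]=\nabla^\perp\big(\Psi(y)\theta(r)\big)\ \text{ in }\Omega_\eta\setminus\overline\Omega,\qquad w[\Psi]=0\ \text{ in }\overline\Omega.$$
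This field is smooth and solenoidal, with trace $(\Psi'/j)n$. For given $\Psi$, its derivatives are bounded in terms of $\|\eta\|_\infty$ and $\min j$. When $\eta$ varies continuously in time, the coordinates $(y,r)$ of an interior point are locally constant in time.

### Proof of (a)

For $t<s_*$ take $\eta(t)=\eta^t$. Since $\int j\eta_t=0$, there is a periodic $\Psi(t,\cdot)$, smooth on $[0,s_*]\times\mathbb T$, with $\Psi_y=j\eta_t$.

Put $u=w[\Psi(t)]$ and $p=0$. Define $f$ and $g$ by (1.2), with $f=0$ outside the fluid. Then $f$ is bounded and $g$ is smooth up to $t=s_*$. This solution has the required properties. ∎

### Proof of (b)

Let $y_1\ne y_2$ have the same image under the curve of $\eta^{s_*}$. Fix a smooth periodic $\Psi$ with $\Psi'(y_1),\Psi'(y_2)>0$. For $s<s_*$ take the data
$$\eta_0=\eta^s,\qquad\eta_1=\Psi'/j(\cdot,\eta_0),\qquad u_0=w[\Psi].$$
Consider any strong solution on $[0,T)$ with these data. All constants below are independent of $s$ and $T$.

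The energies are uniformly bounded. The inequality
$$\|v\|_\infty\le C\|v\|_2^{3/4}\|v\|_{H^2}^{1/4} \tag{5.1}$$
gives $\|\eta(t)-\eta_0\|_\infty\le Ct^{3/4}$ for $t\le1$. Hence there are $t_1\in(0,1]$ and $c>0$ such that $\eta>r_0/4$ and $j\ge c$ for $t<\min\{t_1,T\}$.

For these times let $w=w[\Psi]$ and $\phi=\Psi'/j(\cdot,\eta)$. Then $w_t=0$ and $\|w\|_{W^{1,\infty}}+\|\phi\|_{H^2}+\|\phi_t\|_2\le C$. Consider the relative energy
$$\begin{aligned}\mathcal R&=\tfrac12\big(\|u-w\|_2^2+\|\eta_t-\phi\|_2^2+\|\eta_{yy}-\eta_0''\|_2^2\big)\\
&=E-\mathcal I+\tfrac12\|w\|_2^2+\tfrac12\|\phi\|_2^2-\int\eta\,\eta_0''''+\tfrac12\|\eta_0''\|_2^2.\end{aligned}$$

By (2.3), $E'\le C-\|\nabla u\|_2^2$. In (2.1), integrate the bending and damping terms by parts so that two derivatives fall on $\phi$. With (2.2), this gives $|\mathcal I'|\le C+C\|\nabla u\|_2$. The remaining terms of $\mathcal R$ have bounded time derivatives. Thus $\mathcal R'\le C$, and $\mathcal R(t)\le Ct$ because $\mathcal R(0)=0$.

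For $v=\eta-\eta_0-t\eta_1$ we obtain $\|v_t\|_2+\|v_{yy}\|_2\le Ct^{1/2}$, and hence $\|v\|_2\le Ct^{3/2}$. By (5.1), $\|v\|_\infty\le Ct^{5/4}$. Therefore, for some $c'>0$,
$$\eta(t,y_i)\ge\eta^s(y_i)+c't-Ct^{5/4},\qquad i=1,2.$$

Fix $t_*\in(0,t_1)$ with $c't_*>Ct_*^{5/4}$, and then take $s$ sufficiently close to $s_*$. If $T>t_*$, then $\eta(t_*,y_i)>\eta^{s_*}(y_i)$ for both $i$. The two points $(y_i,\eta^{s_*}(y_i))$ then lie in the set $\mathcal A$ of $\eta(t_*)$ and have the same image under $N$. This contradicts Lemma 6, so $T\le t_*$. ∎

*Remark.* For a horseshoe with a narrow opening, $j(\cdot,L)>0$ and $N(\cdot,L)$ is not injective. The proof of (b) then works with $\eta^s\equiv s\uparrow L$. These unforced data satisfy $\|\eta_0\|_\infty<L$. For $\gamma>0$, Corollary 3(a) shows that their solution ends in a dry contact.

### Proof of (c)

The evolute $\mathbf E=\varphi-n/\kappa$ of a nearly circular ellipse lies inside the ellipse. Let $J$ be an open quarter of the ellipse on which $\kappa'>0$. There $\mathbf E'=\kappa'\kappa^{-2}n$.

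For $y_1<y_2$ in $J$, both $(\mathbf E(y_2)-\mathbf E(y_1))\cdot\mathbf t(y_1)$ and $n(y_2)\cdot\mathbf t(y_1)$ are positive. So the closed normal segments from $\mathbf E(y)$ to $\varphi(y)$, $y\in J$, are pairwise disjoint.

Take smooth bump functions $\mu_1,\mu_2\ge0$ with maximum 1, supported in $J$ and outside $\overline J$ respectively. Put
$$\eta(t)=-t\mu_1/\kappa+c(t)\mu_2,\qquad0\le t\le1,$$
where the smooth function $c(t)\ge0$ is fixed by $\mathcal V(\eta(t))=0$.

These curves are injective, because the inward segments are disjoint and so are the outward normal rays of a convex domain. We have $j>0$ for $t<1$. At $t=1$, $j$ vanishes where $\mu_1=1$, but there $\eta_y=\kappa'/\kappa^2\ne0$. The curves therefore form a smooth family of embeddings up to $t=1$.

Let $(u,p)$ solve the steady Stokes system in $\Omega_{\eta(t)}$, with mean-zero pressure and boundary value $\eta_tn$. This boundary value has zero flux. The solution is smooth in space and time up to $t=1$. Define $f$ and $g$ by (1.2), and extend $f$ smoothly with compact support. The resulting strong solution degenerates at $t=1$. ∎

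## References

[B] D. Breit, *Regularity results in 2D fluid–structure interaction*, Math. Ann. 388 (2024); arXiv:2207.14159.

[BF] F. Bernis, A. Friedman, *Higher order nonlinear degenerate parabolic equations*, J. Differential Equations 83 (1990).

[BMSS] D. Breit, P. R. Mensah, S. Schwarzacher, P. Su, *Well-posedness theorems in fluid-structure interaction: perfectly elastic shells*, arXiv:2605.14357.

[BR] D. Breit, A. Roy, *Compressible fluids and elastic plates in 2D: a conditional no-contact theorem*, arXiv:2411.01994.

[CCFGG] A. Castro, D. Córdoba, C. Fefferman, F. Gancedo, J. Gómez-Serrano, *Splash singularities for the free boundary Navier–Stokes equations*, arXiv:1504.02775.

[CS] D. Coutand, S. Shkoller, *On the splash singularity for the free-surface of a Navier–Stokes fluid*, arXiv:1505.01929.

[GH] C. Grandmont, M. Hillairet, *Existence of global strong solutions to a beam–fluid interaction system*, Arch. Ration. Mech. Anal. 220 (2016), 1283–1333.

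[L] Y. Liu, *Global strong solutions without contact for a viscous fluid interacting with a purely elastic beam*, arXiv:2610.22090.

[LR] D. Lengeler, M. Růžička, *Weak solutions for an incompressible Newtonian fluid interacting with a Koiter type shell*, Arch. Ration. Mech. Anal. 211 (2014).

[SS] S. Schwarzacher, P. Su, *Existence of strong solutions for a perfect elastic beam interacting with Navier–Stokes equations*, arXiv:2308.04253.

[TW] K. Tawri, N. Ward, *Finite-time contact in fluid-elastic structure interaction: Navier-slip coupling condition*, arXiv:2604.06362.
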